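\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\def\Cone{{\rm Cone}}
\def\Conv{{\rm Conv}}

\title[Smoothness of generalized Batyrev compactifications]{A short proof of smoothness for generalized compactifications of Batyrev hypersurface families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fredrickson proved that every reflexive four-polytope $\Delta$ has good maximal cones, and that every $\Delta$-maximal fan, projective or not, has smooth generic anticanonical hypersurfaces. We give a short direct proof of both statements. The induction over wall crossings in the secondary fan is replaced by an inequality at a single vertex of $\Delta$.
\end{abstract}

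\maketitle

\section{Introduction}

In \cite{Ba}, Batyrev attached a family of Calabi-Yau hypersurfaces to each reflexive polytope. We are concerned with threefolds, so we take a lattice $N \cong \mathbb{Z}^4$ with dual lattice $M$, and write $N_\mathbb{R}$ and $M_\mathbb{R}$ for the associated real vector spaces. Throughout, $\Delta \subseteq N_\mathbb{R}$ is a {\em reflexive} polytope: the origin is an interior point of $\Delta$, and both $\Delta$ and
$$\Delta^* = \{ m \in M_\mathbb{R} \ | \ \langle m, x \rangle \geq -1 \hbox{ for all } x \in \Delta \}$$
have lattice points as vertices. Batyrev's family is obtained by compactifying the hypersurfaces
$$\sum_{m \in \Delta^* \cap M} c_m z^m = 0$$
of the torus $(\mathbb{C}^*)^4$ in a toric variety $X(\Sigma)$. The fan $\Sigma$ is complete and simplicial, and its rays are those through the nonzero lattice points of $\Delta$. If moreover $\Sigma$ is projective and refines the fan over the faces of $\Delta$, then the generic compactified hypersurface is smooth by \cite{Ba}.

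Fredrickson \cite{Fr} dropped these last two conditions, calling the resulting fans {\em $\Delta$-maximal}, and showed that smoothness persists. His main result \cite[Theorem 4.9]{Fr} consists of this statement together with a combinatorial one, that $\Delta$ has ``good maximal cones'' (Definition~\ref{def:good} below).

\bigskip

Our aim is to prove this theorem directly. In \cite{Fr}, goodness is carried from one of Batyrev's fans to all projective $\Delta$-maximal fans by wall crossings in the secondary fan, with a case analysis for each type of circuit. A further step places an arbitrary maximal cone in a projective fan. The proof below deals with one cone at a time and never changes the fan. Apart from the standard description of toric charts and sections \cite{CLS}, it uses only Bertini's theorem.

Smoothness for projective $\Delta$-maximal fans has also been obtained by MacFadden and Sheridan \cite{MS}, who call the fans outside Batyrev's construction ``vex triangulations''. We cite their work for its statement; the comparisons of method made here are with \cite{Fr}. A related fact, which we do not use, is Koll\'ar's theorem that flops of terminal threefolds preserve smoothness \cite{Ko}.

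\bigskip

The paper is arranged as follows.

Section 2 contains the definitions and shows that a maximal cone is unimodular unless its generators lie in one facet (Proposition~\ref{prop:unimodular}). This result and its parallelepiped argument come from \cite[Proposition 2.2]{Fr}, where Nill is credited for the proof.

In Section 3 we determine the signs of the coordinates of a lattice point of $\Delta$ lying beyond the hyperplane through the generators (Lemma~\ref{lemma:signs}). This lemma is our new ingredient. We then show that goodness implies smoothness (Proposition~\ref{prop:smooth}). The strategy of finding a linear term, and of excluding competing monomials by means of a face of $\Delta$, is Fredrickson's \cite[Section 3]{Fr}, but the lemma shortens it.

In Section 4 we deduce goodness from the same lemma in a few lines, which completes the proof of the main result (Theorem~\ref{thm:main}). Section 5 illustrates the argument.

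\section{Maximal cones and their unimodularity}

We regard elements of $M_\mathbb{R}$ as linear forms on $N_\mathbb{R}$, and put $A = -(\Delta^* \cap M)$. Thus $A$ is the set of integral forms that are at most $1$ on $\Delta$. By reflexivity every facet of $\Delta$ has an equation $u = 1$ with $u \in A$, so
\begin{equation} \label{eq:reflexive}
\Delta = \{ x \in N_\mathbb{R} \ | \ u(x) \leq 1 \hbox{ for all } u \in A \}.
\end{equation}
If $v \in \Delta$ is a nonzero lattice point, some $u \in A$ is positive on $v$, and then $u(v) = 1$. In particular $v$ is primitive.

The next two definitions are taken from \cite{Fr}.

\begin{definition}
A {\em $\Delta$-maximal fan} is a complete simplicial fan $\Sigma$ in $N_\mathbb{R}$ whose rays are exactly the rays through the nonzero lattice points of $\Delta$. We write $\mathcal{X}(\Sigma)$ for the family of anticanonical hypersurfaces of the toric variety $X(\Sigma)$.
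\end{definition}

\begin{definition} \label{def:good}
Let $v_1, \dots, v_4 \in \Delta \cap N$ be linearly independent. The cone $C = \Cone(v_1, \dots, v_4)$ they generate is a {\em maximal cone of $\Delta$} if
$$C \cap \Delta \cap N = \{0, v_1, \dots, v_4\}.$$
Such a cone is {\em good} if $v_1 + \cdots + v_4$ lies in $3 \cdot \partial\Delta$ or in $4 \cdot \partial\Delta$. When all of them are good, $\Delta$ {\em has good maximal cones}.
\end{definition}

Each four-dimensional cone of a $\Delta$-maximal fan is a maximal cone of $\Delta$, since the only rays of the fan that it contains are its own edges.

From now on $C = \Cone(v_1, \dots, v_4)$ denotes a maximal cone of $\Delta$. For $u \in A$ we put $u_i = u(v_i)$; these are integers with $u_i \leq 1$. By \eqref{eq:reflexive} and integrality,
\begin{equation} \label{eq:two}
\hbox{if } x \in (C \cap N) \setminus \{0, v_1, \dots, v_4\}, \hbox{ then } u(x) \geq 2 \hbox{ for some } u \in A.
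\end{equation}
Taking $x = v_i + v_j$ (compare \cite[Proposition 4.1]{Nil05} and \cite[Lemma 3.2]{Fr}), we see that
\begin{equation} \label{eq:pair}
\hbox{if } i \neq j, \hbox{ then } u_i = u_j = 1 \hbox{ for some } u \in A.
\end{equation}

We write points of $N_\mathbb{R}$ as $x = \sum x_i v_i$ and define
$$\ell(x) = x_1 + x_2 + x_3 + x_4.$$
Call $C$ {\em flat} if $\ell \leq 1$ on $\Delta$. In that case $\ell = 1$ cuts out a facet containing $v_1, \dots, v_4$. Hence $C$ is flat if and only if $\ell \in A$. As usual, a cone is {\em unimodular} if it is generated by part of a basis of $N$.

\begin{prop} \label{prop:unimodular}
The proper faces of $C$ are unimodular. If $C$ is not flat, then $v_1, \dots, v_4$ is a basis of $N$.
\end{prop}

\begin{proof}
A non-unimodular face of $C$ contains a lattice point $x = \sum_{i \in I} x_i v_i$ with $I \neq \emptyset$ and $0 < x_i < 1$ for $i \in I$. Apply \eqref{eq:two} to $x$ and to the lattice point $y = \sum_{i \in I} (1 - x_i) v_i$. We obtain $u, u' \in A$ with
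$$4 \leq u(x) + u'(y) \leq \sum_{i \in I} x_i + \sum_{i \in I} (1 - x_i) = |I| \leq 4.$$
Equality holds throughout, so the face is $C$ itself and $u_i = 1$ for all $i$. Thus $\ell = u \in A$ and $C$ is flat.
\end{proof}

\section{CY-threefolds in a single chart}

Both halves of the main result rest on the following observation.

\begin{lemma} \label{lemma:signs}
Let $w \in \Delta \cap N$ satisfy $\ell(w) > 1$. Then three of the coordinates $w_1, \dots, w_4$ are positive and the remaining one is negative.
\end{lemma}

\begin{proof}
Suppose two coordinates, say $w_3$ and $w_4$, are $\leq 0$. By \eqref{eq:pair} there is $u \in A$ with $u_1 = u_2 = 1$. Since $u_3, u_4 \leq 1$, we get
$$u(w) = w_1 + w_2 + u_3 w_3 + u_4 w_4 \geq \ell(w) > 1,$$
contrary to $w \in \Delta$. So at least three coordinates are positive. Then $w$ is none of $0, v_1, \dots, v_4$, so $w \notin C$, and the remaining coordinate is negative.
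\end{proof}

Now let $\Sigma$ be a $\Delta$-maximal fan, and let $U_C \subseteq X(\Sigma)$ be the affine chart of a four-dimensional cone $C \in \Sigma$. We use the description of toric sheaves in \cite[Sections 4.3 and 8.2]{CLS}. The anticanonical sections on $U_C$ are spanned by the characters $z^m$ with $m(v_i) \geq -1$ for all $i$, and the global ones by the $z^{-u}$ with $u \in A$. Whether or not $C$ is flat, $\ell$ belongs to $M$, in the second case by Proposition~\ref{prop:unimodular}. So $z^{-\ell}$ generates the anticanonical sheaf on $U_C$. This sheaf is therefore a line bundle, and the members of $\mathcal{X}(\Sigma)$ have local equations
$$f = \sum_{u \in A} c_u z^{\ell - u} = 0, \qquad c_u \in \mathbb{C}.$$

We need Bertini's theorem in this form \cite[III, Corollary 10.9 and Remark 10.9.2]{Ha}: given finitely many regular functions on a smooth complex variety, the zero scheme of a generic linear combination is smooth away from their common zeros. We call the common zeros of the monomials $z^{\ell - u}$ {\em base points}.

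\begin{prop} \label{prop:smooth}
If $C$ is good, then for generic coefficients the hypersurface $f = 0$ in $U_C$ is smooth.
\end{prop}

\begin{proof}
We may assume that all $c_u$ are nonzero. If $C$ is flat, one of the monomials is $1$. Then there are no base points, and the hypersurface misses the torus fixed point. The rest of $U_C$ is smooth by Proposition~\ref{prop:unimodular}, so Bertini's theorem finishes this case.

Suppose $C$ is not flat. By Proposition~\ref{prop:unimodular}, $U_C = \mathbb{C}^4$ with coordinates $z_1, \dots, z_4$ such that $z^{\ell - u} = \prod z_i^{1 - u_i}$. Goodness provides $u \in A$ with $u_1 + \cdots + u_4 \geq 3$. As $u \neq \ell$, we may renumber so that $(u_1, \dots, u_4) = (0,1,1,1)$. Thus $f$ contains the term $c_u z_1$. By Bertini's theorem it is enough to prove that
$$\frac{\partial f}{\partial z_1}(P) = c_u \quad \hbox{at every base point } P.$$

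The monomial $z_1$ vanishes at $P$. By \eqref{eq:pair}, for any two variables there is a monomial of $f$ involving no others, so $P$ has at most one nonzero coordinate. After permuting the indices $2,3,4$, we have $P = (0,0,0,t)$. The displayed equality can fail only if $t \neq 0$ and $f$ contains a monomial $z_1 z_4^k$ with $k \geq 1$. Assume this happens, and let $u' \in A$ be the corresponding form, with values $(0,1,1,1-k)$.

Since $P$ is a base point and $t \neq 0$, no monomial of $f$ is a power of $z_4$. In other words, no element of $A$ equals $1$ on each of $v_1, v_2, v_3$. By \eqref{eq:reflexive} and integrality, $p = (v_1 + v_2 + v_3)/2$ lies in $\Delta$, and hence in the face
$$G = \{ x \in \Delta \ | \ u(x) = u'(x) = 1 \}.$$
Since $\ell(p) = 3/2$, some vertex $w$ of $G$ has $\ell(w) > 1$. It is a lattice point, and $k w_4 = u(w) - u'(w) = 0$. This contradicts Lemma~\ref{lemma:signs}.
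\end{proof}

\section{Proof of main result via a single vertex}

It remains to verify the hypothesis of Proposition~\ref{prop:smooth}. The following argument takes the place of \cite[Section 4]{Fr}.

\begin{prop} \label{prop:good}
Every maximal cone $C$ of $\Delta$ is good.
\end{prop}

\begin{proof}
Put $s = v_1 + \cdots + v_4$. If $C$ is flat, then $s/4$ lies in the facet $\ell = 1$ and we are done.

Otherwise $\Delta$ has a vertex $w$ with $\ell(w) > 1$. Its coordinates are integers by Proposition~\ref{prop:unimodular}, so by Lemma~\ref{lemma:signs} we may assume that $w_1, w_2, w_3 \geq 1$ and $w_4 < 0$. By \eqref{eq:two} there is $u \in A$ with $u_1 + u_2 + u_3 \geq 2$. These three summands are at most $1$, so none of them is negative. Therefore
$$1 \geq u(w) \geq u_1 + u_2 + u_3 + u_4 w_4 \geq 2 + u_4 w_4.$$
As $w_4 < 0$, this forces $u_4 > 0$, and so $u(s) \geq 3$. On the other hand every element of $A$ is at most $3$ on $s$, because $\ell \notin A$. By \eqref{eq:reflexive}, $s/3 \in \partial\Delta$.
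\end{proof}

Together, the last two propositions give Fredrickson's theorem in full.

\begin{thm} \label{thm:main}
Let $\Delta$ be a reflexive four-polytope. Then $\Delta$ has good maximal cones, and for every $\Delta$-maximal fan $\Sigma$, projective or not, a generic member of $\mathcal{X}(\Sigma)$ is smooth.
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{prop:good}. The second follows by applying Proposition~\ref{prop:smooth} to the finitely many charts $U_C$ that cover $X(\Sigma)$.
\end{proof}

\section{Example of a cone that is not flat}

After a change of sign in the last coordinate, the smooth Fano polytope of \cite{fred3} and \cite[Section 5]{Fr} becomes
$$\Delta = \Conv(e_1, e_2, e_3, \pm e_4, \pm(1,1,1,-1)).$$
The positive orthant $C$ is a maximal cone of $\Delta$. It is not flat, and the only vertex with $\ell > 1$ is $w = (1,1,1,-1)$, whose signs are as in Lemma~\ref{lemma:signs}. The inequality $u(w) \leq 1$ reads $u_1 + u_2 + u_3 \leq 1 + u_4$, so $u_1 + u_2 + u_3 \geq 2$ does force $u_4 = 1$.

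The monomials of $f$ are the $z_1^{a_1} \cdots z_4^{a_4}$ with nonnegative exponents satisfying
$$a_4 \leq 2, \qquad a_4 + 1 \leq a_1 + a_2 + a_3 \leq a_4 + 3.$$
They include $z_1$, $z_2$ and $z_3$, but no power of $z_4$ and no $z_i z_4^k$ with $k \geq 1$. So the base points form the $z_4$-axis, and $\partial f / \partial z_1$ is a nonzero constant along it.

\end{document}
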